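\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sk}{\mathsf k}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
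\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title[Diffusions on random graphs with arbitrary initial condition]{Fluctuations of diffusions on Erd\H{o}s--R\'enyi graphs with arbitrary initial condition: information threshold and spin glass regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mean-field systems, Erd\H{o}s--R\'enyi random graphs, interacting diffusions, central limit theorem, mutual information, spin glasses}
\subjclass[2020]{60F05, 60K35, 60K37, 82C22, 82B44}

\begin{document}

\begin{abstract}
We study $n$ diffusions interacting on an Erd\H{o}s--R\'enyi graph of mean degree $d\to\infty$, started from an initial condition that may depend on the graph in any way. The effect of this dependence is governed by the mutual information $\cI$ between the initial condition and the graph. If $\cI=o(d)$, the empirical measure has the mean-field fluctuations around its annealed mean, however slowly $d$ grows, and this threshold is sharp. When $\cI$ is of order $d$ and the graph is diluted, we find all possible limits and the exact amount of information that each requires. For every diverging $\cI$ we determine the largest displacement that can be produced by relabelling the particles. It is an explicit multiple of $\sqrt{\cI/(nd)}$ if $\cI=o(n)$, and is given by the free energy of a spin glass beyond that. For the Kuramoto model started from two antipodal clusters, it is given by the Parisi formula.
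\end{abstract}

\maketitle

\section{Introduction}

Let $\xi=(\xi_{ij})_{1\le i,j\le n}$ be independent Bernoulli variables with parameter $p_n$. They define a directed Erd\H{o}s--R\'enyi graph of mean degree $d=np_n$. On the circle $\T=\R/2\pi\Z$ and over a fixed time interval $[0,T]$, consider the system
\begin{equation}\label{eq:sys}
\dd\theta^i_t=\frac1d\sum_{j=1}^n\xi_{ij}\,\Gamma(\theta^i_t,\theta^j_t)\dd t+\dd B^i_t,\qquad i=1,\dots,n,
\end{equation}
where $\Gamma$ is smooth and the $B^i$ are independent Brownian motions. As soon as $d\to\infty$, the empirical measure $\mu^n_t=\frac1n\sum_i\delta_{\theta^i_t}$ follows the nonlinear Fokker--Planck equation
\begin{equation}\label{eq:FP}
\partial_t\mu_t=\tfrac12\partial_x^2\mu_t-\partial_x(b_t\mu_t),\qquad b_t(x)=\int\Gamma(x,y)\,\mu_t(\mathrm dy),
\end{equation}
no matter how the initial positions are distributed among the vertices \cite{CLP}.

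This is no longer true at the next order. Coppini, Lu\c{c}on and Poquet \cite{CLP} identified the quantity responsible, namely the value at time $0$ of
\begin{equation}\label{eq:hatnu}
\hat\nu^n_t=\frac1{n^2}\sum_{i,j=1}^n\Big(\frac{\xi_{ij}}{p_n}-1\Big)\delta_{\theta^i_t}\otimes\delta_{\theta^j_t}.
\end{equation}
Assuming that $np_n^4\to\infty$, and that $\hat\eta^n_0=\sqrt n\,\hat\nu^n_0$ converges jointly with the initial fluctuations, they showed that the limit of $\hat\eta^n_0$ enters the fluctuation equation as a source term. This term vanishes if the initial condition is independent of the graph. They also constructed, on a dense symmetric graph, one initial condition for which it does not vanish.

\subsection{Aim of this work}
Three questions are left by this picture. How much dependence on the graph is needed to destroy universality? Which non-universal limits exist? How far can the empirical measure be moved by someone who sees the graph before placing the particles?

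We answer them for every $d\to\infty$. The relevant parameter is the mutual information $\cI_n$ between $\theta_0=(\theta^1_0,\dots,\theta^n_0)$ and $\xi$.
\begin{itemize}
\item If $\cI_n\ll d$, the fluctuations are universal.
\item If $\cI_n\asymp d$, every limit point of $\hat\eta^n_0$ has a square integrable density $h$ with respect to $\mu_0\otimes\mu_0$. On a diluted graph every centred $h$ occurs, and it costs exactly $\frac d2\|h\|^2$ nats to leading order.
\item If $1\ll\cI_n\ll n$, the largest mean displacement of an observable is an explicit multiple of $\sqrt{\cI_n/(nd)}$.
\item If $\cI_n\gtrsim n$, the displacement saturates at order $d^{-1/2}$. The constant is a Legendre-type transform of the free energy of a Gaussian spin glass, and it is the ground state energy when the information is unlimited.
\end{itemize}
The lower bounds are attained by permuting the labels of a given configuration. For instance, the initial positions can be exactly i.i.d.\ and the graph exactly Erd\H{o}s--R\'enyi, and only their coupling is changed.

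\subsection{Strategy of proof}
The semimartingale decomposition of $\mu^n$ involves $\hat\nu^n$, that of $\hat\nu^n$ involves patterns with two edges, and so on. In \cite{CLP} the two-edge terms are bounded uniformly in the positions. A bound of this kind cannot be expected to go below $1/d$, which exceeds $n^{-1/2}$ when $d\ll\sqrt n$.

We therefore stop after the first step and do not try to show that the remainder is small. We show that it is \emph{insensitive}: on average over the edges, flipping an edge affects it $\sqrt d$ times less than it affects $\hat\nu^n_0$, and this holds for all initial conditions at once. An information inequality (Proposition~\ref{prop:info}) then compares the remainder with its annealed mean, which is absorbed in the centring. What is left is a static problem about $\hat\nu^n_0$, which we solve with Gibbs measures on permutations.

\subsection{Notation}
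We write $\bE$ for the expectation over the Brownian motions, the graph and the initial condition being frozen, and $\E$ for the expectation over all sources of randomness. Constants $c,C>0$ depend only on $\Gamma$ and $T$, except in Section~\ref{sec:static}, where they may also depend on the test functions and on $\lim p_n$.

For $x\in\T^n$ let $\rho_x=\frac1n\sum_i\delta_{x_i}$. For $v\in\mathbb C^n$ let $\|v\|^2=\frac1n\sum_i|v_i|^2$, and let $|v|$ be the vector of moduli. Inequalities between vectors hold coordinatewise. We set
\[
A_{ij}=\frac{\xi_{ij}}d,\qquad \hat A_{ij}=A_{ij}-\frac1n,\qquad\text{so that}\qquad \la\hat\nu^n_t,g\ra=\frac1n\sum_{i,j}\hat A_{ij}\,g(\theta^i_t,\theta^j_t).
\]
For a distribution $\nu$ on $\T$ or $\T^2$, $\|\nu\|_{-r}$ is its norm in the Sobolev space $H^{-r}$, and $[\nu]_r$ is its norm in the dual of $\cC^r$. On $\T$ one has $\|\nu\|_{-7}\le C[\nu]_6$. With $e_k(x)=e^{\mathrm ik\cdot x}$, the decay of Fourier coefficients gives, for the integers $3\le r\le6$ used below,
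\begin{equation}\label{eq:fourier}
[\nu]_r\le C\sum_k(1+|k|)^{-r}|\la\nu,e_k\ra|.
\end{equation}

\section{Hypotheses and main results}

\subsection{General hypotheses}
Throughout the paper $\Gamma\in\cC^\infty(\T^2)$, $d\ge1$, and the Brownian motions are independent of $(\xi,\theta_0)$. The joint law of $(\xi,\theta_0)$ is arbitrary, provided that its first marginal is the Erd\H{o}s--R\'enyi law. We denote by
\[
\cI_n=I(\xi;\theta_0)=\Ent\big(\mathrm{Law}(\xi,\theta_0)\,\big|\,\mathrm{Law}(\xi)\otimes\mathrm{Law}(\theta_0)\big)
\]
the mutual information, where $\Ent(\cdot\,|\,\cdot)$ is the relative entropy. For example, $\cI_n\le\log M$ if $\theta_0$ is computed from independent randomness and from a statistic of the graph that takes $M$ values.

For a probability measure $\rho$ on $\T$, let $\mu^\rho$ be the solution of \eqref{eq:FP} started from $\rho$, and $b^\rho$ its drift. Let $P^\rho_{s,t}$ be the transition operators of the diffusion $\mathrm dX_t=b^\rho_t(X_t)\dd t+\mathrm dB_t$. Put
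\[
\Theta f(x,y)=f'(x)\Gamma(x,y),\qquad
\cL^\rho_sf=\tfrac12f''+b^\rho_sf'+\int\Theta f(y,\cdot)\,\mu^\rho_s(\mathrm dy).
\]
Let $u_s=U^\rho_{s,t}f$ solve the backward equation $\partial_su_s+\cL^\rho_su_s=0$ with $u_t=f$. The standard properties of these operators are recalled in Appendix~\ref{app}. The central object is the \emph{response kernel}
\begin{equation}\label{eq:H}
H^\rho_{t,f}=\int_0^t(P^\rho_{0,s}\otimes P^\rho_{0,s})\,\Theta\,U^\rho_{s,t}f\dd s,
\end{equation}
which is a function on $\T^2$.

\subsection{Linearisation for an arbitrary initial condition}
Take $\rho=\mu^n_0$, and let $X^i$ solve $\mathrm dX^i_t=b^\rho_t(X^i_t)\dd t+\mathrm dB^i_t$ with $X^i_0=\theta^i_0$. Define
\begin{equation}\label{eq:Lambda}
\la\Lambda^n_t,f\ra=\la\hat\nu^n_0,H^\rho_{t,f}\ra+\frac1n\sum_{i=1}^n\int_0^t(U^\rho_{s,t}f)'(X^i_s)\dd B^i_s.
\end{equation}
The graph appears only in the first term, and only linearly.

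We also need the \emph{annealed mean}. For $x\in\T^n$, let $m^n_t[\rho_x]$ be the expectation of $\mu^n_t$, over the graph and the noise, when \eqref{eq:sys} starts from the deterministic point $x$. It depends only on $\rho_x$, because the law of the graph is invariant under relabelling. We write $m^n_t=m^n_t[\mu^n_0]$. This centring is a function of $\mu^n_0$ alone.

\begin{theorem}[Linearisation]\label{th:lin}
Let $1\le d\le n$.
\begin{enumerate}
\item There is a function $\cK=\cK_n(\xi)$ of the graph, whose moments are bounded uniformly in $n$ and $p_n$, such that for every graph and every initial condition
\begin{equation}\label{eq:worst}
\bE\sup_{t\le T}\big\|\mu^n_t-\mu^{\mu^n_0}_t-\Lambda^n_t\big\|_{-7}\le \frac{C\cK}d.
\end{equation}
If $d/\log n\to\infty$, then $\limsup_n\cK_n\le C$ almost surely. Moreover $\sup_{t\le T}\|m^n_t-\mu_t^{\mu^n_0}\|_{-7}\le C/d$.
\item For every joint law of the graph and the initial condition,
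\begin{align}
\E\sup_{t\le T}\big\|\mu^n_t-m^n_t-\Lambda^n_t\big\|_{-7}&\le\frac C{\sqrt n}\Big(\frac1{\sqrt d}+\frac{\sqrt{\cI_n\wedge n}}d\Big),\label{eq:main}\\
\E[\hat\nu^n_0]_3&\le C\sqrt{\frac{1+\cI_n\wedge n}{nd}}.\label{eq:nubound}
\end{align}
\end{enumerate}
\end{theorem}

By \eqref{eq:worst}, the linear description of \cite{CLP} is valid for almost every graph sequence and \emph{all} initial conditions as soon as $np_n^2\to\infty$. By \eqref{eq:main}, it remains valid around $m^n$ for every $d\to\infty$, provided that $\cI_n=o(d^2)$. The theorem also gives a universality statement that involves no centring.

\begin{corollary}\label{cor:copy}
Let $\tilde\mu^n$ be the empirical measure obtained from the same initial condition and the same Brownian motions on an independent copy of the graph. Then
\[
\E\sup_{t\le T}\|\mu^n_t-\tilde\mu^n_t\|_{-7}\le C\sqrt{\frac{1+\cI_n\wedge n}{nd}}.
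\]
\end{corollary}

\begin{proof}
The two systems have the same $m^n$ and the same stochastic integral in \eqref{eq:Lambda}. Apply \eqref{eq:main} and \eqref{eq:nubound} to each of them.
\end{proof}

\subsection{Global fluctuations}
From now on we work under the following hypothesis.

\begin{assumption}\label{ass}
As $n\to\infty$, $d\to\infty$ and $p_n\to p\in[0,1)$. The measure $\mu^n_0$ converges weakly, in probability, to a deterministic $\mu_0$.
\end{assumption}

The superscript $\rho$ is omitted when $\rho=\mu_0$. Let $\|\cdot\|_2$ be the norm of $L^2(\mu_0^{\otimes2})$, and let $L^2_0$ be the subspace of functions with mean zero. Let $W$ be the continuous centred Gaussian martingale in $H^{-2}(\T)$ with covariance $\E[W_s(f)W_t(g)]=\int_0^{s\wedge t}\la\mu_r,f'g'\ra\dd r$. For $h\in L^2_0$ define
\begin{equation}\label{eq:etah}
\la\eta^h_t,f\ra=\int h\,H_{t,f}\dd\mu_0^{\otimes2}+W_t(f)+\int_0^tW_s(\cL_sU_{s,t}f)\dd s.
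\end{equation}
This is the mild solution of the limit system of \cite{CLP} with data $\eta_0=0$ and $\hat\eta_0=h\mu_0^{\otimes2}$. In particular $\eta^0$ is the classical mean-field fluctuation process. We study
\[
\eta^n_t=\sqrt n\,(\mu^n_t-m^n_t).
\]
The fluctuations of $\mu^n_0$ itself, on which nothing is assumed, are carried by the centring. If $np_n^2\to\infty$, then $m^n$ can be replaced by $\mu^{\mu^n_0}$.

A \emph{rearrangement} of $y\in\T^n$ is a vector obtained by permuting its coordinates.

\begin{theorem}[Threshold and classification]\label{th:class}
Suppose Assumption~\ref{ass}.
\begin{enumerate}
\item If $\cI_n=o(d)$, then $\eta^n$ converges in law to $\eta^0$ in $\cC([0,T],H^{-7}(\T))$.
\item If $\cI_n=O(d)$, then $(\hat\eta^n_0,\eta^n)$ is tight in $H^{-5}(\T^2)\times\cC([0,T],H^{-7}(\T))$. The limit along any convergent subsequence has the form $(h\mu_0^{\otimes2},\eta^h)$, where $h$ is a random element of $L^2_0$, independent of $W$. Along that subsequence,
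\begin{equation}\label{eq:cost}
\liminf_{n\to\infty}\frac{\cI_n}d\ge\frac{\E\|h\|_2^2}{2(1-p)}.
\end{equation}
\item Suppose $p=0$. Let $h$ be any random element of $L^2_0$ with $\E\|h\|_2^2<\infty$, independent of $W$. Let $y=y^n\in\T^n$ be independent of the graph, with $\rho_y\to\mu_0$ in probability. Then there is a random rearrangement $\theta_0$ of $y$ such that $(\hat\eta^n_0,\eta^n)$ converges in law to $(h\mu_0^{\otimes2},\eta^h)$, and
\[
\frac{\cI_n}d\longrightarrow\frac12\,\E\|h\|_2^2 .
\]
If $y$ is exchangeable, for instance i.i.d., then $\theta_0$ has the same law as $y$.
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:nondeg}
As $t\to0$, $H_{t,f}/t$ converges uniformly to $f'(x)\Gamma(x,y)$. So some $H_{t,f}$ has positive variance under $\mu_0^{\otimes2}$, unless $\mu_0$ is a Dirac mass or $\Gamma$ vanishes on the support of $\mu_0^{\otimes2}$. Apart from these two cases, when $p=0$, item (3) shows that $\varepsilon d$ nats destroy universality for every $\varepsilon>0$. For $p>0$, see Remark~\ref{rem:dense}.
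\end{rem}

\subsection{The largest displacement}
Fix $t\le T$, a smooth real function $f$, and deterministic configurations $y=y^n$ with $\rho_y\to\mu_0$. Write $H=H_{t,f}$, and let $\Var H$ be its variance under $\mu_0^{\otimes2}$. The largest displacement available with $I$ nats is
\[
D_n(I)=\sup\big\{\E\la\mu^n_t-m^n_t,f\ra:\ \theta_0\text{ is a random rearrangement of }y,\ \cI_n\le I\big\}.
\]
Let $\sG_0$ be the law of a uniform rearrangement of $y$. Given independent standard Gaussian variables $g_{ij}$, consider the spin glass Hamiltonian
\[
\mathcal H_n(x)=\frac1{\sqrt n}\sum_{i,j}g_{ij}H(x_i,x_j),
\]
together with its free energy and its ground state energy,
\[
\varphi_n(\beta)=\frac1n\E\log\int e^{\beta\mathcal H_n}\dd\sG_0,\qquad \mathrm{GS}_n=\frac1n\E\max_x\mathcal H_n(x).
\]
Here and below, $\max_x$ is taken over the rearrangements of $y$. These two quantities do not depend on $p_n$.

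\begin{theorem}[Displacement under an information constraint]\label{th:disp}
Suppose $d\to\infty$ and $p_n\to p\in[0,1)$.
\begin{enumerate}
\item If $I_n\to\infty$ and $I_n=o(n)$, then
\[
D_n(I_n)=\sqrt{\frac{(1-p)I_n}{nd}}\,\Big(\sqrt{2\Var H}+o(1)\Big).
\]
\item For every $\kappa>0$,
\[
D_n(\kappa n)=\sqrt{\frac{1-p}d}\,\Big(\inf_{\beta>0}\frac{\kappa+\varphi_n(\beta)}\beta+o(1)\Big).
\]
\item Let $\bE_x$ denote the expectation over the noise when $\theta_0=x$. Then, with an error $o(1)$ that tends to $0$ in $L^1$,
\[
\max_x\,\bE_x\la\mu^n_t-\mu_t^{\rho_y},f\ra=\sqrt{\frac{1-p}d}\,\big(\mathrm{GS}_n+o(1)\big).
\]
\end{enumerate}
\end{theorem}

\begin{rem}\label{rem:dense}
Suppose $\Var H>0$. Since $D_n$ is nondecreasing, item (1), applied with $I_n/n\to0$ slowly enough, gives $\liminf_n\sqrt d\,D_n(\kappa n)>0$ for every $\kappa>0$. When $p>0$, the variables $\la\eta^n_t,f\ra$ are uniformly integrable, by \eqref{eq:worst} and \eqref{eq:opnorm} below. Hence $\varepsilon d$ nats again suffice to produce a limit with nonzero mean. The threshold in Theorem~\ref{th:class}(1) is thus sharp for every $p\in[0,1)$.
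\end{rem}

\subsection{An example: the Kuramoto model}
Let
\[
\cP(\beta)=\lim_{n\to\infty}\frac1n\E\log\Big(2^{-n}\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\frac\beta{\sqrt{2n}}\sum_{i,j}g_{ij}\sigma_i\sigma_j\Big)\Big)
\]
be the free energy of the Sherrington--Kirkpatrick model. The limit exists \cite{GT} and is given by the Parisi formula \cite{Tal}. It equals $\beta^2/4$ for $\beta\le1$ \cite{ALR}, and it is strictly smaller for $\beta>1$ \cite{Ton}. The Parisi constant is $P_*=\lim_{\beta\to\infty}\cP(\beta)/\beta\approx0.7632$.

\begin{corollary}\label{cor:kur}
Let $\Gamma(x,y)=J\sin(y-x)$ with $J>0$, let $f(x)=\cos2x$, and let $t>0$. For even $n$, let half of the $y_i$ be equal to $0$ and the other half to $\pi$. Put
\[
c_t=J\Big(e^{-t}-\frac43e^{-2t}+\frac13e^{-5t}\Big)>0.
\]
If $d\to\infty$ and $p_n\to p<1$, then for every $\kappa>0$
\begin{align*}
\sqrt d\,D_n(\kappa n)&\longrightarrow c_t\sqrt{2(1-p)}\ \inf_{\beta>0}\frac{\kappa+\cP(\beta)}\beta,\\
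\sqrt d\,\Big(\max_x\bE_x\la\mu^n_t,f\ra-e^{-2t}\Big)&\longrightarrow c_t\sqrt{2(1-p)}\ P_*\qquad\text{in }L^1.
\end{align*}
The infimum equals $\sqrt\kappa$ if and only if $\kappa\le1/4$. It equals $P_*$ if $\kappa\ge\log2$.
\end{corollary}

In this example, the square root law of Theorem~\ref{th:disp}(1) holds up to a quarter of a nat per particle. It breaks down exactly at the spin glass transition.

\begin{rem}
We treat directed graphs, as in the general theorems of \cite{CLP}. We do not claim that the remainder in \eqref{eq:main} is optimal. For $p>0$, Theorem~\ref{th:disp} gives the extreme values of each linear observable, but we do not describe the whole set of attainable $h$.
\end{rem}

\subsection{A look at the literature}
For the complete graph, the approach to fluctuations in negative Sobolev spaces is developed in \cite{FM}. Laws of large numbers on Erd\H{o}s--R\'enyi graphs are proved in \cite{DGL,OR}, and in \cite{Cop,CLP} for initial conditions that may depend on the graph. A central limit theorem on dense random graphs appears in \cite{BBW}.

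The closest work is \cite{CLP}, described in the introduction. The dilution condition has recently been improved by Shkolnikov and Yeung \cite{SY}. They prove a universal central limit theorem for deterministic interaction matrices and i.i.d.\ initial data. It covers Erd\H{o}s--R\'enyi graphs, normalised by the degrees, when $np_n^2\to\infty$. The same scale $n^{-1/2}$ appears for spatial models in \cite{LS}. To our knowledge, the example in \cite{CLP} was until now the only non-universal limit known to arise from a graph-dependent initial condition, and there was no quantitative criterion on the dependence.

Several of our tools come from elsewhere. The use of mutual information to bound the bias of a data-dependent choice is due to Russo and Zou \cite{RZ}; see also \cite{JHW}. Their bounds involve moment generating functions. Proposition~\ref{prop:info} needs only the mean of an Efron--Stein variance proxy, which is what we can control in the presence of vertices of atypical degree. Its proof adapts the semigroup argument of Otto and Villani \cite{OV}. The coupling in Lemma~\ref{lem:chaos} is the classical one \cite{Szn}, and Lemma~\ref{lem:dual} is the duality of rate--distortion theory. Dembo, Montanari and Sen \cite{DMS} showed that Gaussian spin glasses govern the $\sqrt d$ correction in optimisation problems on random graphs. We make this comparison by Lindeberg's method \cite{Cha}.

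The covariance of $\mathcal H_n$ is in general a non-convex function of the overlap. Limits of the free energies of non-convex vector spin glasses have recently been obtained in \cite{Ho,CHI}. We do not use these results, and we state Theorem~\ref{th:disp} in terms of $\varphi_n$.

\subsection{Organisation of the paper}
Section~\ref{sec:tools} contains the information inequality and the estimates on the graph. Theorem~\ref{th:lin} is proved in Section~\ref{sec:lin}. Theorems~\ref{th:class} and~\ref{th:disp} and Corollary~\ref{cor:kur} are proved in Section~\ref{sec:static}. Appendix~\ref{app} deals with the propagators.

\section{Information inequality and concentration estimates}\label{sec:tools}

\subsection{The information inequality}
For an edge $e$, let $\xi^e$ be the graph $\xi$ with coordinate $e$ flipped, and let $\nabla_eR(\xi)=R(\xi^e)-R(\xi)$.

\begin{proposition}\label{prop:info}
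Let $\xi$ be a finite family of independent Bernoulli variables with parameter $p$, and let $Y$ be a random variable on the same space, with values in a Polish space. Let $R(\xi,y)$ be a bounded measurable complex function, and put $\bar R(y)=\E R(\xi,y)$ for fixed $y$. Suppose that for all $\xi$ and $y$
\[
\sum_e(p+\xi_e)\,|\nabla_eR(\xi,y)|^2\le V(\xi).
\]
Then
\[
\E\big|R(\xi,Y)-\bar R(Y)\big|\le\Big(1+\sqrt{2I(\xi;Y)}\Big)\sqrt{\E V(\xi)}.
\]
\end{proposition}

\begin{proof}
We may assume $0<p<1$. Let $Q$ be the law of $\xi$. Starting from $\xi(0)=\xi$, resample every coordinate at rate one, using fresh randomness. Coordinate $e$ then flips at rate $c_e=p(1-\xi_e)+(1-p)\xi_e\le p+\xi_e$. The chain is reversible with respect to $Q$, and its Dirichlet form is
\[
\cE(F,G)=\frac12\sum_eQ(c_e\nabla_eF\,\nabla_eG)=\sum_eQ\big(\Cov_e(F,G)\big),
\]
where $\Cov_e$ is the covariance in coordinate $e$.

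Let $q_t=q_t(\cdot,y)$ be the density, with respect to $Q$, of the law of $\xi(t)$ given $Y=y$. Put $I_t=I(\xi(t);Y)=\E_Y\,Q(q_t\log q_t)$, where $\E_Y$ averages over $y$. For $t>0$ we have $-I_t'=\E_Y\,\cE(q_t,\log q_t)$, and
\begin{equation}\label{eq:mlsi}
I_t\le-I'_t,\qquad 4\,\E_Y\,\cE(\sqrt{q_t},\sqrt{q_t})\le-I'_t.
\end{equation}
The first bound follows from the subadditivity of entropy, since by Jensen's inequality the entropy of $q$ in coordinate $e$ is at most $\Cov_e(q,\log q)$. The second follows from $4(\sqrt a-\sqrt b)^2\le(a-b)\log(a/b)$.

Let $S=|R-\bar R|$, so that $|\nabla_eS|\le|\nabla_eR|$. Write $|\nabla_eq|=|\nabla_e\sqrt q|\,(\sqrt{q(\xi)}+\sqrt{q(\xi^e)})$. The Cauchy--Schwarz inequality and reversibility give, for each $y$,
\[
|\cE(S,q_t)|\le\cE(\sqrt{q_t},\sqrt{q_t})^{1/2}\,\big(2\,Q(q_tV)\big)^{1/2}.
\]
The unconditional law of $\xi(t)$ is $Q$. Hence $\E_Yq_t=1$ and $\E_YQ(q_tV)=\E V$. Averaging over $y$ and using \eqref{eq:mlsi}, we get
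\[
\Big|\frac{\mathrm d}{\mathrm dt}\E S(\xi(t),Y)\Big|=|\E_Y\cE(S,q_t)|\le\sqrt{\E V/2}\,\sqrt{-I_t'}.
\]
As long as $I_t>0$, \eqref{eq:mlsi} gives $\sqrt{-I'_t}\le-I'_t/\sqrt{I_t}$. Therefore $\int_0^\infty\sqrt{-I'_t}\dd t\le2\sqrt{I_0}$. As $t\to\infty$, $\xi(t)$ becomes independent of $Y$, and the limit of $\E S(\xi(t),Y)$ is at most $\sqrt{\E V}$ by the Efron--Stein inequality.
\end{proof}

\subsection{Estimates on the graph}
Let $L$ be a bound on the two partial derivatives of $\Gamma$. Define
\[
\ell_i=\sum_j(A_{ij}+A_{ji}),\qquad a_i=(\ell_i-3)_+,\qquad\omega=\frac1n\sum_i\big(e^{c_0a_i}-1\big),
\]
where $c_0=5+8LT$. Note that $1+\ell_i\le4e^{a_i}$. The constant of Theorem~\ref{th:lin} is
\[
\cK=1+d\,\omega+d\,\sup\big\{\|\hat A\phi\|^2+\|\hat A^{\mathsf T}\phi\|^2:\ \phi\in\mathbb C^n,\ \max_i|\phi_i|\le1\big\}.
\]
By definition, whenever $\max_i|\phi_i|\le1$,
\begin{equation}\label{eq:opnorm}
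\|\hat A\phi\|^2+\|\hat A^{\mathsf T}\phi\|^2\le\cK/d.
\end{equation}

\begin{lemma}\label{lem:K}
All moments of $\cK$ are bounded, uniformly in $n$ and in $1\le d\le n$. If $d/\log n\to\infty$, then $\limsup_n\cK\le C$ almost surely.
\end{lemma}

\begin{proof}
For $\lambda>0$ we have $\log\E e^{\lambda\ell_1}\le d(e^{2\lambda/d}-1)\le e^{2\lambda}-1$. Taking for $\lambda$ a small multiple of $d$ gives $\bbP(\ell_1>3)\le e^{-cd}$. By the Jensen and Cauchy--Schwarz inequalities, for every $q\ge1$,
\[
\E\omega^q\le\E\big[e^{qc_0\ell_1}\mathbf 1_{\ell_1>3}\big]\le C_qe^{-cd/2}.
\]
If $d/\log n\to\infty$, then almost surely $\omega=0$ for all large $n$.

By convexity, and at the price of a constant factor, the supremum in $\cK$ may be restricted to $\phi\in\{\pm1\}^n$. For such a $\phi$ the variables $Z_i=(\hat A\phi)_i$ are independent. Bernstein's inequality gives $\bbP(|Z_i|>u)\le2e^{-du^2/5}$ for $u\le4$. Hence $\tilde Z_i=|Z_i|\wedge4$ satisfies $\E e^{d\tilde Z_i^2/10}\le3$, and a union bound yields
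\[
\bbP\Big(\max_{\phi\in\{\pm1\}^n}d\|\tilde Z\|^2>u\Big)\le6^ne^{-nu/10}.
\]
Since $|Z_i|\le1+\ell_i\le4+a_i$, we have $|Z_i|\le\tilde Z_i+a_i$. Moreover $\|a\|^2\le\omega$. The same argument applies to $\hat A^{\mathsf T}$, and the lemma follows.
\end{proof}

Perturbations of \eqref{eq:sys} will be propagated by the symmetric matrices with nonnegative entries
\[
\sB=A+A^{\mathsf T}+\mathrm{diag}(\ell),\qquad\sM=e^{LT\sB}.
\]
The operator norm of $\sM$ is not bounded when $d$ grows slowly. The following lemma replaces such a bound.

\begin{lemma}\label{lem:weights}
Let $q\in\{2,4\}$, and suppose that $0\le\epsilon_i\le M(1+\ell_i)$ for all $i$. Then
\[
\frac1n\sum_i(1+\ell_i)(\sM\epsilon)_i^q\le C\Big(\frac1n\sum_i\epsilon_i^q+M^q\omega\Big).
\]
In particular, $w=\sM(1+\ell)$ satisfies $\frac1n\sum_i(1+\ell_i)w_i^4\le C(1+\omega)$.
\end{lemma}

\begin{proof}
The matrix $\sB-2\,\mathrm{diag}(\ell)$ generates a Markov chain $Y$ on $\{1,\dots,n\}$ with symmetric rates. We start it from the uniform law, which is stationary, and denote its expectation by $E$. Let $\tau=LT$. By the Feynman--Kac formula,
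\[
(\sM\epsilon)_i=E\big[e^{2\int_0^\tau\ell(Y_u)\dd u}\,\epsilon(Y_\tau)\,\big|\,Y_0=i\big].
\]
By Jensen's inequality, the left-hand side in the lemma is at most
\[
C\,E\big[e^\Sigma\epsilon(Y_\tau)^q\big],\qquad\text{where }\Sigma=a(Y_0)+2q\int_0^\tau a(Y_u)\dd u\ge0.
\]
Since $\epsilon\le4Me^a$, we have
\[
e^\Sigma\epsilon(Y_\tau)^q\le\epsilon(Y_\tau)^q+(4M)^q\big(e^{\Sigma+qa(Y_\tau)}-1\big).
\]
The last exponent is the integral of $u\mapsto a(Y_u)$ against a positive measure of mass $1+2q\tau+q\le c_0$. By convexity and stationarity, the expectation of the last bracket is at most $\omega$.
\end{proof}

\section{Proofs concerning the linearisation}\label{sec:lin}

Until Section~\ref{ss:prooflin}, the graph and the initial condition $\theta_0=x$ are fixed. The operators, and the solution $\mu$ of \eqref{eq:FP}, are those associated with $\rho=\rho_x$, and we drop the superscript. Trajectories are lifted to $\R$.

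We shall use the following comparison principle three times. Suppose that $v=z-z'$ vanishes at time $0$ and satisfies
\[
\dot v_i=\sum_jA_{ij}\big(\Gamma(z_i,z_j)-\Gamma(z'_i,z'_j)\big)+\epsilon_i .
\]
Then $|\dot v|\le L\sB|v|+|\epsilon|$. Since $\sB$ has nonnegative entries,
\begin{equation}\label{eq:comp}
\sup_{t\le T}|v_t|\le\sM\int_0^T|\epsilon_t|\dd t.
\end{equation}

\subsection{Coupling and representation of the remainder}
Put $\Delta^i=\theta^i-X^i$ and $\delta_t=\mu^n_t-\mu_t$.

\begin{lemma}\label{lem:chaos}
For all $t\le T$ and $k\in\Z$,
\[
\bE\,\frac1n\sum_i(1+\ell_i)\sup_{s\le T}|\Delta^i_s|^2\le\frac{C\cK}d,\qquad\bE|\la\delta_t,e_k\ra|^2\le\frac{C(1+|k|)^2\cK}d.
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:comp} to $z=\theta$ and $z'=X$, with
\[
\epsilon_{i}=\sum_j\hat A_{ij}\Gamma(X^i_t,X^j_t)+\big\la\rho_{X_t}-\mu_t,\Gamma(X^i_t,\cdot)\big\ra .
\]
Clearly $|\epsilon_i|\le C(1+\ell_i)$. The $X^i$ are independent and the average of their laws at time $t$ is $\mu_t$, so $\bE|\la\rho_{X_t}-\mu_t,e_k\ra|^2\le1/n$. Expanding $\Gamma$ in Fourier series and using \eqref{eq:opnorm}, we obtain $\bE\|\epsilon_t\|^2\le C(\cK/d+1/n)\le C\cK/d$. The first bound now follows from Lemma~\ref{lem:weights}. For the second, use $|\la\mu^n_t-\rho_{X_t},e_k\ra|\le|k|\,\|\Delta_t\|$.
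\end{proof}

Define a signed measure $\Psi_s$ on $\T^2$ and a martingale $N$ by
\begin{align*}
\la\Psi_s,g\ra&=\la\delta_s\otimes\delta_s+\hat\nu^n_s,g\ra-\la\hat\nu^n_0,(P_{0,s}\otimes P_{0,s})g\ra,\\
N_t(f)&=\frac1n\sum_i\int_0^t\big(f'(\theta^i_s)-f'(X^i_s)\big)\dd B^i_s.
\end{align*}

\begin{lemma}\label{lem:rep}
With $u_s=U_{s,t}f$,
\begin{equation}\label{eq:rep}
\la\mu^n_t-\mu_t-\Lambda^n_t,f\ra=\int_0^t\la\Psi_s,\Theta u_s\ra\dd s+N_t(f)+\int_0^tN_s(\cL_su_s)\dd s.
\end{equation}
Moreover $\bE\sup_{t\le T}[N_t]_4\le C\sqrt{\cK/(nd)}$.
\end{lemma}

\begin{proof}
By It\^o's formula, the drift of $\la\delta_s,u_s\ra$ is
\[
\la\delta_s,\partial_su_s+\tfrac12u_s''\ra+\la\mu^n_s\otimes\mu^n_s-\mu_s\otimes\mu_s+\hat\nu^n_s,\Theta u_s\ra.
\]
Write $\mu^n\otimes\mu^n-\mu\otimes\mu=\delta\otimes\mu+\mu\otimes\delta+\delta\otimes\delta$. The terms that are linear in $\delta$ cancel, by the backward equation. Since $\delta_0=0$,
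\[
\la\delta_t,f\ra=\int_0^t\la\delta_s\otimes\delta_s+\hat\nu^n_s,\Theta u_s\ra\dd s+\frac1n\sum_i\int_0^tu_s'(\theta^i_s)\dd B^i_s.
\]
Subtract \eqref{eq:Lambda}, and integrate the stochastic integral by parts using $\partial_su_s=-\cL_su_s$. This gives \eqref{eq:rep}.

Doob's inequality and Lemma~\ref{lem:chaos} give $\bE\sup_t|N_t(e_k)|^2\le Ck^4\cK/(nd)$. We conclude by \eqref{eq:fourier}.
\end{proof}

\subsection{Size and sensitivity of the remainder}
The next proposition is the core of the proof. Its bounds are uniform in the initial condition.

\begin{proposition}\label{prop:Psi}
Let $s\le T$ and $k=(k_1,k_2)\in\Z^2$, and put $\sk=1+|k|$. Let $Z=\la\Psi_s,e_k\ra$ and $F(\xi,x)=\bE Z$. Then, for all $\xi$ and $x$,
\begin{align}
\bE|Z|&\le C\sk^2\,\frac\cK d,\label{eq:size}\\
\bE|Z-F|^2&\le C\sk^4\,\frac\cK{nd},\label{eq:noise}\\
\sum_{i,j}(p_n+\xi_{ij})\,|\nabla_{ij}F(\xi,x)|^2&\le C\sk^4\,\frac\cK{nd^2}.\label{eq:edge}
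\end{align}
\end{proposition}

\begin{proof}
For $z\in\R^n$, let $\phi(z)$ and $\psi(z)$ be the vectors with coordinates $e_{k_1}(z_i)$ and $e_{k_2}(z_i)$. Put $\phi^0=\bE\phi(X_s)$ and $\psi^0=\bE\psi(X_s)$. These two vectors do not depend on the graph. We have
\begin{equation}\label{eq:Z}
Z=\Phi(\theta_s)-\frac1n\,\phi^0\cdot\hat A\psi^0,
\end{equation}
where the dot product is bilinear and
\[
\Phi(z)=\la\rho_z-\mu_s,e_{k_1}\ra\la\rho_z-\mu_s,e_{k_2}\ra+\frac1n\,\phi(z)\cdot\hat A\psi(z).
\]

\emph{Step 1: size.} The first term of $\Phi(\theta_s)$ is handled by Lemma~\ref{lem:chaos}. Next, by \eqref{eq:opnorm},
\[
\frac1n\big|\phi(\theta_s)\cdot\hat A\psi(\theta_s)-\phi(X_s)\cdot\hat A\psi(X_s)\big|\le2\sk\,\|\Delta_s\|\sqrt{\cK/d},
\]
and the right-hand side has expectation at most $C\sk\cK/d$.

It remains to compare $Y=\frac1n\phi(X_s)\cdot\hat A\psi(X_s)$ with $\frac1n\phi^0\cdot\hat A\psi^0$. By independence of the $X^i$, the mean of the difference comes only from the diagonal of $\hat A$, so it is at most $2/d$ in modulus. Resampling $X^i$ changes $Y$ by at most
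\[
\frac1n\Big(2|(\hat A\psi(X_s))_i|+2|(\hat A^{\mathsf T}\phi(X_s))_i|+\frac4d\Big).
\]
By the Efron--Stein inequality and \eqref{eq:opnorm}, the variance of $Y$ is at most $C\cK/(nd)\le C\cK/d^2$. This proves \eqref{eq:size}.

\emph{Step 2: derivatives of $\Phi$.} Let $\gamma_i=n|\partial_i\Phi(\theta_s)|$. Then
\[
\gamma_i\le\sk\Big(|\la\delta_s,e_{k_1}\ra|+|\la\delta_s,e_{k_2}\ra|+|(\hat A\psi(\theta_s))_i|+|(\hat A^{\mathsf T}\phi(\theta_s))_i|\Big).
\]
Hence $\gamma_i\le C\sk(1+\ell_i)$. By Lemma~\ref{lem:chaos} and \eqref{eq:opnorm}, also $\bE\|\gamma\|^2\le C\sk^4\cK/d$. Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:grad}
\bE\,\frac1n\sum_i(1+\ell_i)(\sM\gamma)_i^2\le C\sk^4\,\frac\cK d.
\end{equation}
Since $\sum_j(|\hat A_{ij}|+|\hat A_{ji}|)\le2+\ell_i$, Taylor's formula gives, for all $v\in\R^n$,
\begin{equation}\label{eq:taylor}
|\Phi(\theta_s+v)-\Phi(\theta_s)|\le\frac1n\sum_m\gamma_m|v_m|+\frac{C\sk^2}n\sum_m(1+\ell_m)v_m^2.
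\end{equation}

\emph{Step 3: sensitivity to the noise.} Shift $B$ by $\int_0^\cdot\epsilon_t\dd t$. By \eqref{eq:comp}, $\theta_s$ moves by at most $\sM\int_0^T|\epsilon_t|\dd t$. Since $\sM$ is symmetric, \eqref{eq:taylor} shows that the derivative of $Z$ in this direction is at most
\[
\frac1n\sum_i(\sM\gamma)_i\int_0^T|\epsilon_{i,t}|\dd t\le\sqrt{\frac Tn}\;\|\sM\gamma\|\,\Big(\sum_i\int_0^T\epsilon_{i,t}^2\dd t\Big)^{1/2}.
\]
The Poincar\'e inequality on Wiener space and \eqref{eq:grad} give \eqref{eq:noise}.

\emph{Step 4: sensitivity to an edge.} Let $\theta'$ solve \eqref{eq:sys} on the graph $\xi^{ij}$, with the same initial condition and the same noise. Put $v=\theta'_s-\theta_s$. We regard $\theta'$ as a solution on the graph $\xi$ with an additional drift, of size at most $C/d$, in coordinate $i$. Then \eqref{eq:comp} gives
\[
|v_m|\le\frac Cd\,\sM_{mi}\le\frac Cd\,w_i\qquad\text{for all }m,
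\]
where $\sM$ and $w$ are those of the unperturbed graph. By \eqref{eq:Z},
\[
\nabla_{ij}Z=\Phi(\theta_s+v)-\Phi(\theta_s)\pm\frac1{nd}\big(\phi_i(\theta'_s)\psi_j(\theta'_s)-\phi^0_i\psi^0_j\big).
\]
We have $\sum_m(1+\ell_m)\sM_{mi}^2\le w_i^2$. So by \eqref{eq:taylor},
\[
|\Phi(\theta_s+v)-\Phi(\theta_s)|\le\frac C{nd}\Big((\sM\gamma)_i+\frac{\sk^2w_i^2}d\Big).
\]
If $i\ne j$, then $\phi^0_i\psi^0_j=\bE[\phi_i(X_s)\psi_j(X_s)]$. The expectation of the last bracket in $\nabla_{ij}Z$ is therefore bounded in modulus by $\sk\,\bE[|\Delta^i_s|+|\Delta^j_s|+Cw_i/d]$. If $i=j$, we bound the bracket by $2$. Since $w_i\ge1$, we obtain in all cases
\[
nd\,|\nabla_{ij}F|\le\alpha_i+\alpha_j+2\cdot\mathbf 1_{i=j},\qquad
\alpha_i=C\Big(\bE(\sM\gamma)_i+\sk\,\bE|\Delta^i_s|+\frac{\sk^2w_i^2}d\Big).
\]
By \eqref{eq:grad} and Lemmas~\ref{lem:chaos} and~\ref{lem:weights}, $\frac1n\sum_i(1+\ell_i)\alpha_i^2\le C\sk^4\cK/d$. Finally, $\sum_j(2p_n+\xi_{ij}+\xi_{ji})=d(2+\ell_i)$. The left-hand side of \eqref{eq:edge} is thus at most
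\[
\frac C{(nd)^2}\Big(d\sum_i(1+\ell_i)\alpha_i^2+n\Big)\le C\sk^4\,\frac\cK{nd^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:lin}}\label{ss:prooflin}
The properties of $\cK$ are in Lemma~\ref{lem:K}. By \eqref{eq:rep} and Lemma~\ref{lem:prop},
\[
\sup_{t\le T}[\mu^n_t-\mu^{\rho_x}_t-\Lambda^n_t]_6\le C\int_0^T[\Psi_s]_5\dd s+C\sup_{t\le T}[N_t]_4.
\]
The series $\sum_{k\in\Z^2}\sk^{-5}\sk^2$ converges. So \eqref{eq:fourier}, \eqref{eq:size} and Lemma~\ref{lem:rep} give \eqref{eq:worst}. For deterministic $x$, the mean of $\Lambda^n$ over the graph and the noise is zero. Averaging \eqref{eq:worst} therefore gives the bound on $m^n_t-\mu_t^{\mu^n_0}$. This proves item (1), and also \eqref{eq:main} when $\cI_n\ge n$.

Let $\bar\Psi_s[x]$ be the mean of $\Psi_s$ over the graph and the noise, for fixed $x$. Averaging \eqref{eq:rep} gives
\[
\la m^n_t[\rho_x]-\mu^{\rho_x}_t,f\ra=\int_0^t\la\bar\Psi_s[x],\Theta u_s\ra\dd s.
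\]
Now let $\theta_0$ be random. Subtracting this identity from \eqref{eq:rep}, we find
\[
\sup_{t\le T}[\mu^n_t-m^n_t-\Lambda^n_t]_6\le C\int_0^T\big[\Psi_s-\bar\Psi_s[\theta_0]\big]_5\dd s+C\sup_{t\le T}[N_t]_4.
\]
The right-hand side of \eqref{eq:edge} does not depend on $x$. Proposition~\ref{prop:info} thus applies to $R=F$ and $Y=\theta_0$. Combining it with \eqref{eq:noise},
\[
\E\big|\la\Psi_s-\bar\Psi_s[\theta_0],e_k\ra\big|\le C\sk^2\Big(\frac1{\sqrt{nd}}+\frac{1+\sqrt{\cI_n}}{d\sqrt n}\Big).
\]
Summing over $k$ by means of \eqref{eq:fourier} gives \eqref{eq:main} when $\cI_n\le n$.

It remains to prove \eqref{eq:nubound}. By \eqref{eq:opnorm}, $|\la\hat\nu^n_0,e_k\ra|\le\sqrt{\cK/d}$. On the other hand, Proposition~\ref{prop:info} applies to $R=\la\hat\nu^n_0,e_k\ra$, with $\bar R=0$ and $V=(nd)^{-2}\sum_{i,j}(p_n+\xi_{ij})$, and here $\E V=2/(nd)$. Take the better of the two bounds and use \eqref{eq:fourier}. \qed

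\section{Proofs concerning graph-dependent initial conditions}\label{sec:static}

In this section Assumption~\ref{ass} is in force. For a real function $g$ on $\T^2$ we write
\[
S_g(x)=\sum_{i,j}(\xi_{ij}-p_n)\,g(x_i,x_j),\qquad\text{so that}\qquad S_g(\theta_0)=nd\,\la\hat\nu^n_0,g\ra.
\]
We put $v_n=n^2p_n(1-p_n)$. The function $\chi(u)=\log\E e^{u(\xi_{11}-p_n)}$ satisfies, for $|u|\le1$ and uniformly in $p_n$,
\begin{equation}\label{eq:mgf}
\chi(u)=\tfrac12p_n(1-p_n)u^2\,(1+O(|u|)).
\end{equation}
We use the entropy inequality $Q(F)\le\Ent(Q\,|\,Q')+\log Q'(e^F)$ several times.

\subsection{Identification of the limit points}

\begin{lemma}\label{lem:DV}
For any smooth real functions $g_1,\dots,g_M$ on $\T^2$,
\[
\E\max_{m\le M}\Big(\la\hat\eta^n_0,g_m\ra-\frac{1-p}2\|g_m\|_2^2\Big)\le\frac{\cI_n}d+o(1).
\]
\end{lemma}

\begin{proof}
Let $F_m=n^{-1/2}S_{g_m}(\theta_0)-\sum_{i,j}\chi\big(n^{-1/2}g_m(\theta^i_0,\theta^j_0)\big)$. When $\xi$ and $\theta_0$ are independent, $e^{F_m}$ has mean one. The entropy inequality gives $\E\max_mF_m\le\cI_n+\log M$. By \eqref{eq:mgf} and Assumption~\ref{ass},
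\[
\frac{F_m}d=\la\hat\eta^n_0,g_m\ra-\frac{1-p}2\|g_m\|_2^2+o(1)\qquad\text{in }L^1.
\]
Since $d\to\infty$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}, items (1) and (2)]
Item (1) is a special case of item (2), because \eqref{eq:cost} then forces $h=0$. So suppose $\cI_n=O(d)$. By \eqref{eq:main}, $\eta^n-\sqrt n\Lambda^n\to0$ in $L^1$, uniformly in time. By \eqref{eq:nubound}, $\E[\hat\eta^n_0]_3$ is bounded. Since $H^5(\T^2)$ embeds compactly in $\cC^3(\T^2)$, the sequence $\hat\eta^n_0$ is tight in $H^{-5}(\T^2)$.

Let $W^n_t(f)=n^{-1/2}\sum_i\int_0^tf'(X^i_s)\dd B^i_s$. Integrating by parts as in Lemma~\ref{lem:rep}, with $\rho=\mu^n_0$,
\begin{equation}\label{eq:Lam2}
\sqrt n\,\la\Lambda^n_t,f\ra=\la\hat\eta^n_0,H^\rho_{t,f}\ra+W^n_t(f)+\int_0^tW^n_s(\cL^\rho_sU^\rho_{s,t}f)\dd s.
\end{equation}
Given $(\xi,\theta_0)$, the law of $W^n$ depends only on $\mu^n_0$. Along any deterministic sequence $\mu^n_0\to\mu_0$, the brackets $\int_0^t\la\rho_{X_s},f'g'\ra\dd s$ converge in probability to $\int_0^t\la\mu_s,f'g'\ra\dd s$. Moreover $\bE\sup_t|W^n_t(e_k)|^2\le Ck^2$. By the martingale central limit theorem, $W^n$ then converges in law to $W$ in $\cC([0,T],H^{-2})$. Consequently, along any subsequence where $\hat\eta^n_0$ converges in law to some $\hat\eta_0$, the pair $(\hat\eta^n_0,W^n)$ converges to an independent pair $(\hat\eta_0,W)$.

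By Lemma~\ref{lem:prop}, replacing $\rho$ by $\mu_0$ in the operators of \eqref{eq:Lam2} produces an error that tends to $0$ in probability. After this replacement, \eqref{eq:Lam2} is a fixed continuous linear function of $(\hat\eta^n_0,W^n)$ with values in $\cC([0,T],H^{-7})$. This proves tightness. It also gives \eqref{eq:etah} for the limit, with $\la\hat\eta_0,H_{t,f}\ra$ as the first term.

To identify $\hat\eta_0$, enumerate a countable dense set of smooth functions, starting with $g_1=0$. Apply Lemma~\ref{lem:DV} and Fatou's lemma, and then let $M\to\infty$. This gives
\[
\E\sup_{g\in\cC^\infty(\T^2)}\Big(\la\hat\eta_0,g\ra-\frac{1-p}2\|g\|_2^2\Big)\le\liminf_{n\to\infty}\frac{\cI_n}d.
\]
When the supremum is finite, $\hat\eta_0$ is continuous for $\|\cdot\|_2$. Then $\hat\eta_0=h\mu_0^{\otimes2}$ with $h\in L^2(\mu_0^{\otimes2})$, and the supremum equals $\|h\|_2^2/(2(1-p))$. Finally $\E\la\hat\eta^n_0,1\ra^2\le1/d$, so $h$ has mean zero.
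\end{proof}

\subsection{Gibbs rearrangements}
Fix deterministic configurations $y$ with $\rho_y\to\mu_0$, and a smooth real function $g$. For $\lambda\ge0$ define
\[
\sG_\lambda(\mathrm dx)=\frac{e^{\lambda S_g(x)}\,\sG_0(\mathrm dx)}{\sG_0(e^{\lambda S_g})},\qquad\sF(\lambda)=\E\log\sG_0(e^{\lambda S_g}).
\]
The function $\sF$ is smooth and convex, with $\sF(0)=\sF'(0)=0$.

Suppose that $\theta_0$ is drawn from $\sG_\lambda$, given the graph. Its marginal law is invariant under permutations, so it equals $\sG_0$. Therefore
\begin{equation}\label{eq:gibbs}
\E S_g(\theta_0)=\sF'(\lambda),\qquad\cI_n=\E\Ent(\sG_\lambda\,|\,\sG_0)=\lambda\sF'(\lambda)-\sF(\lambda)=:\iota(\lambda).
\end{equation}

\begin{lemma}\label{lem:dual}
For $I>0$, the supremum of $\E S_g(\theta_0)$ over the random rearrangements of $y$ with $\cI_n\le I$ equals $\inf_{\lambda>0}(I+\sF(\lambda))/\lambda$.
\end{lemma}

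\begin{proof}
Relabel both the graph and $\theta_0$ by an independent uniform permutation $\tau$. The new graph $\xi^\tau$ is Erd\H{o}s--R\'enyi and independent of $\tau$. The new configuration $\theta_0^\tau$ has law $\sG_0$, and $S_g$ is unchanged. Moreover
\[
I(\xi^\tau;\theta_0^\tau)\le I(\xi^\tau;\theta_0^\tau\mid\tau)=\cI_n.
\]
The entropy inequality, applied conditionally on $\xi^\tau$, gives $\lambda\,\E S_g(\theta_0)\le I+\sF(\lambda)$. This is the upper bound.

If $\iota(\lambda)=I$ for some $\lambda$, then $\sG_\lambda$ attains this bound, by \eqref{eq:gibbs}. Otherwise $\iota<I$ everywhere, by continuity, and every $\sG_\lambda$ is admissible. As $\lambda\to\infty$, $\sF'(\lambda)$ and $(I+\sF(\lambda))/\lambda$ have the same limit, which concludes the proof.
\end{proof}

\begin{lemma}\label{lem:weak}
Suppose that $\lambda=\lambda_n>0$ satisfies $\lambda^2v_n=o(n)$. Then, with the variance taken under $\mu_0^{\otimes2}$,
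\[
\sF'(\lambda)=\lambda v_n(\Var g+o(1)),
\]
and both $\sF(\lambda)$ and $\iota(\lambda)$ equal $\frac12\lambda^2v_n(\Var g+o(1))$. The error terms are bounded uniformly in $y$.
\end{lemma}

\begin{proof}
Note that $\lambda\to0$. By convexity, Jensen's inequality and \eqref{eq:mgf},
\begin{equation}\label{eq:apriori}
\iota(\lambda)\le\sF(2\lambda)-2\sF(\lambda)\le\sF(2\lambda)\le C\lambda^2v_n=o(n).
\end{equation}
For $e=(i,j)$ write $g_e=g(x_i,x_j)$. Let $\sG^+$ and $\sG^-$ be the Gibbs measures obtained by setting $\xi_e=1$ and $\xi_e=0$. Then
\[
\E[(\xi_e-p_n)\sG_\lambda(g_e)]=p_n(1-p_n)\,\E[\sG^+(g_e)-\sG^-(g_e)].
\]
The measure $\sG^+$ is the tilt of $\sG^-$ by $e^{\lambda g_e}$, and $\sG_\lambda$ is one of the two. Hence $\sG^+(g_e)-\sG^-(g_e)=\lambda\Var_{\sG_\lambda}(g_e)+O(\lambda^2)$.

Let $x$ and $x'$ be independent samples from $\sG_\lambda$, and put $\varrho=\frac1n\sum_i\delta_{(x_i,x'_i)}$. Summing over $e$ gives
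\[
\frac{\sF'(\lambda)}{\lambda v_n}=\la\rho_y^{\otimes2},g^2\ra-\E\iint g(a,b)\,g(a',b')\,\varrho(\mathrm da,\mathrm da')\,\varrho(\mathrm db,\mathrm db')+O(\lambda).
\]
Fix a continuous function $\zeta$ on $\T^2$ and $\varepsilon>0$. Under $\sG_0^{\otimes2}$, $\la\varrho,\zeta\ra$ has the law of $\frac1n\sum_i\zeta(y_i,y_{\tau(i)})$ for a uniform permutation $\tau$. By Azuma's inequality on the symmetric group \cite{Mau}, it deviates from its mean $\la\rho_y^{\otimes2},\zeta\ra$ by more than $\varepsilon$ with probability at most $2e^{-c\varepsilon^2n}$. By \eqref{eq:apriori}, the law of $(x,x')$ has relative entropy at most $2\iota(\lambda)=o(n)$ with respect to $\sG_0^{\otimes2}$. By the entropy inequality, this deviation has probability $o(1)$ under that law too.

Thus $\varrho\to\mu_0^{\otimes2}$ in probability, and the double integral converges to $\la\mu_0^{\otimes2},g\ra^2$. This proves the estimate on $\sF'$. It also holds at $u\lambda$ for every $u\in(0,1]$, with a bounded error. Integrating over $u$ gives the estimate on $\sF$, and then that on $\iota$.
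\end{proof}

\subsection{Proof of Theorem~\ref{th:class}, item (3)}
First let $h$ be deterministic and smooth, with mean zero under $\mu_0^{\otimes2}$. Given $y$ and the graph, draw $\theta_0$ from $\sG_\lambda$ with $g=h$ and $\lambda=n^{-1/2}$. Given $y$ alone, $\theta_0$ is a uniform rearrangement of $y$. This proves the last assertion of the theorem.

We have $\lambda^2v_n=d(1-p_n)$, which is $o(n)$ because $p=0$. So Lemma~\ref{lem:weak} applies conditionally on $y$. Its error terms are bounded and tend to $0$ along every sequence with $\rho_y\to\mu_0$, so their means tend to $0$. Since $y$ is independent of the graph,
\[
\cI_n\le I(\xi;\theta_0\mid y)=d\,\big(\tfrac12\|h\|_2^2+o(1)\big),\qquad\E\la\hat\eta^n_0,h\ra=\|h\|_2^2+o(1).
\]
These two estimates force convergence. Indeed, let $g'$ be a smooth real function and $\varepsilon>0$. Lemma~\ref{lem:DV}, applied to the two functions $h\pm\varepsilon g'$, gives
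\[
\E\la\hat\eta^n_0,h\ra-\frac12\|h\|_2^2+\varepsilon\,\E\big|\la\hat\eta^n_0-h\mu_0^{\otimes2},g'\ra\big|-\frac{\varepsilon^2}2\|g'\|_2^2\le\frac12\|h\|_2^2+o(1).
\]
Hence $\limsup_n\E|\la\hat\eta^n_0-h\mu_0^{\otimes2},g'\ra|\le\frac\varepsilon2\|g'\|_2^2$. Letting $\varepsilon\to0$ and using tightness, we see that $\hat\eta^n_0\to h\mu_0^{\otimes2}$ in probability in $H^{-5}$.

If $h$ takes finitely many smooth values, sample it independently of $(\xi,y)$ and apply the construction conditionally. Then
\[
\cI_n\le I(\xi;\theta_0\mid y,h)=d\,\big(\tfrac12\E\|h\|_2^2+o(1)\big).
\]
A general $h$ is a limit in mean square of such variables. A diagonal argument gives rearrangements for which $\hat\eta^n_0\to h\mu_0^{\otimes2}$ in law and $\limsup_n\cI_n/d\le\frac12\E\|h\|_2^2$. Item (2) then gives the convergence of $\eta^n$ and the matching lower bound on $\cI_n$. \qed

\subsection{Proof of Theorem~\ref{th:disp}}
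We take $g=H$ in the definition of $\sF$. Let $I=I_n\to\infty$ with $I_n=O(n)$. By \eqref{eq:main}, \eqref{eq:nubound} and Lemma~\ref{lem:prop},
\[
\E\la\mu^n_t-m^n_t,f\ra=\E\la\hat\nu^n_0,H\ra+o\big(\sqrt{I/(nd)}\big),
\]
uniformly over the rearrangements with $\cI_n\le I$. So by Lemma~\ref{lem:dual},
\begin{equation}\label{eq:D}
D_n(I)=\frac1{nd}\,\inf_{\lambda>0}\frac{I+\sF(\lambda)}\lambda+o\big(\sqrt{I/(nd)}\big).
\end{equation}

\emph{Item (1).} Fix $u>0$ and take $\lambda=u\sqrt{I/v_n}$. By Lemma~\ref{lem:weak}, the infimum in \eqref{eq:D} is at most
\[
\sqrt{Iv_n}\,\Big(\frac1u+\frac u2\Var H+o(1)\Big).
\]
If $u^2\Var H<2$, then $\iota(\lambda)\le I$ for large $n$. By Lemma~\ref{lem:dual} and \eqref{eq:gibbs}, the infimum is then at least $\sF'(\lambda)=\sqrt{Iv_n}\,(u\Var H+o(1))$. Optimising over $u$ in both bounds gives $\sqrt{Iv_n}\,(\sqrt{2\Var H}+o(1))$. Finally $\sqrt{Iv_n}/(nd)=\sqrt{(1-p_n)I/(nd)}$.

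\emph{Item (2).} Put $\lambda=\beta/\sqrt{d(1-p_n)}$ and $\tilde\varphi_n(\beta)=\sF(\lambda)/n$. Then $\tilde\varphi_n$ is given by the same formula as $\varphi_n$, with $g_{ij}$ replaced by $(\xi_{ij}-p_n)/\sqrt{p_n(1-p_n)}$. These variables have mean $0$, variance $1$ and third absolute moment at most $Cp_n^{-1/2}$. The third derivative of the logarithm of the partition function in one of them is a third cumulant, bounded by $C\beta^3n^{-3/2}$. Replacing the $n^2$ variables one at a time, we obtain
\begin{equation}\label{eq:lind}
|\tilde\varphi_n(\beta)-\varphi_n(\beta)|\le C\beta^3/\sqrt d.
\end{equation}
By \eqref{eq:D},
\[
D_n(\kappa n)=\sqrt{\frac{1-p_n}d}\,\Big(\inf_{\beta>0}\frac{\kappa+\tilde\varphi_n(\beta)}\beta+o(1)\Big).
\]
Both $\tilde\varphi_n(\beta)/\beta$ and $\varphi_n(\beta)/\beta$ are nondecreasing in $\beta$. Restricting either infimum to $\beta\le\beta_0$ therefore changes it by at most $\kappa/\beta_0$. Apply \eqref{eq:lind}, let $n\to\infty$, and then let $\beta_0\to\infty$. The infima are bounded by \eqref{eq:nubound}, so $p_n$ may be replaced by $p$.

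\emph{Item (3).} Let $\mathsf m_n=\max_xS_H(x)/\big(n\sqrt{d(1-p_n)}\big)$. By \eqref{eq:worst}, \eqref{eq:opnorm} and Lemma~\ref{lem:prop}, the maximum in the statement equals $\sqrt{(1-p_n)/d}\,(\mathsf m_n+o(1))$, with an error that tends to $0$ in $L^1$. The Efron--Stein inequality gives $\Var\mathsf m_n\le C/n$. It remains to compare $\E\mathsf m_n$ with $\mathrm{GS}_n$.

Divide $\T$ into $q$ equal arcs, and let $x^*$ be a maximiser. Consider the rearrangements $x$ such that $x_i$ and $x_i^*$ lie in the same arc for every $i$. They form a set of $\sG_0$-measure at least $q^{-n}$. On this set, the Fourier expansion of $H$ and \eqref{eq:opnorm} give $|S_H(x)-S_H(x^*)|\le Cn\sqrt{d\cK}/q$. Hence
\[
0\le\E\mathsf m_n-\frac{\tilde\varphi_n(\beta)}\beta\le\frac Cq+\frac{\log q}\beta.
\]
The same bound holds for $\mathrm{GS}_n-\varphi_n(\beta)/\beta$, because the matrix $(g_{ij})$ has expected operator norm at most $2\sqrt n$. Apply \eqref{eq:lind}, and let $n$, $\beta$ and $q$ tend to infinity in this order. \qed

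\subsection{Proof of Corollary~\ref{cor:kur}}
Here $\rho_y=\mu_0=\frac12(\delta_0+\delta_\pi)$. The heat flow started from $\mu_0$ is $\pi$-periodic, so its drift $b$ vanishes and it solves \eqref{eq:FP}. In particular $\la\mu_t,f\ra=e^{-2t}$. By periodicity again, the nonlocal part of $\cL_s$ vanishes on $\cos2x$. Hence $U_{s,t}f=e^{-2(t-s)}f$, and
\[
\Theta U_{s,t}f(x,x')=Je^{-2(t-s)}\big(\cos(x+x')-\cos(3x-x')\big).
\]
The operator $P_{0,s}\otimes P_{0,s}$ multiplies the two cosines by $e^{-s}$ and $e^{-5s}$ respectively. On $\{0,\pi\}^2$ both cosines equal $\cos x\cos x'$. So on this set
\[
H(x,x')=J\cos x\cos x'\int_0^te^{-2(t-s)}(e^{-s}-e^{-5s})\dd s=c_t\cos x\cos x'.
\]
With $\sigma_i=\cos x_i$, $\mathcal H_n$ is $\sqrt2\,c_t$ times the Sherrington--Kirkpatrick Hamiltonian, restricted to $\sum_i\sigma_i=0$.

This restriction does not change the limit of the free energy. Let $Z$ and $Z_0$ be the sums of $e^{\beta\mathcal H_n}$ over all spin configurations and over the balanced ones. The law of $(g_{ij})$ is invariant under $g_{ij}\mapsto\varepsilon_i\varepsilon_jg_{ij}$ for any signs $\varepsilon_i$. Therefore
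\[
\E[Z_0/Z]=2^{-n}\binom n{n/2}\ge\frac c{\sqrt n},
\]
and $Z_0/Z\ge c/(2\sqrt n)$ with probability at least $c/(2\sqrt n)$. The nonnegative variable $\log(Z/Z_0)$ is a Lipschitz function of $(g_{ij})$, with constant $C\beta\sqrt n$. By Gaussian concentration, its mean is $O(\sqrt{n\log n})$.

It follows that $\varphi_n(\beta)\to\cP(\sqrt2\,c_t\beta)$. The convergence is locally uniform, by convexity. Since $0\le\mathrm{GS}_n-\varphi_n(\beta)/\beta\le(\log2)/\beta$, we also get $\mathrm{GS}_n\to\sqrt2\,c_tP_*$. The two limits in the corollary now follow from Theorem~\ref{th:disp}, after restricting the infimum to $\beta\le\beta_0$ as above.

If $\kappa\le1/4$, the convex function $\cP$ lies above the line $\beta\mapsto\sqrt\kappa\,\beta-\kappa$ and touches it at $\beta=2\sqrt\kappa$. So the infimum is $\sqrt\kappa$. If $\kappa>1/4$, the choice $\beta=2\sqrt\kappa$ gives a strictly smaller value. If $\kappa\ge\log2$, use $\cP(\beta)+\log2\ge\beta P_*$ and let $\beta\to\infty$. \qed

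\appendix

\section{The propagators}\label{app}

\begin{lemma}\label{lem:prop}
For every integer $r\ge2$, the operators $P^\rho_{s,t}$, $P^\rho_{s,t}\otimes P^\rho_{s,t}$ and $U^\rho_{s,t}$ are bounded on $\cC^r$, uniformly in $\rho$ and in $0\le s\le t\le T$. If $\rho_n\to\rho$ weakly, they converge in norm as operators from $\cC^{r+1}$ to $\cC^r$, uniformly in $s$ and $t$. In particular,
\[
\|H^\rho_{t,f}\|_{\cC^5}+\|\cL^\rho_sU^\rho_{s,t}f\|_{\cC^4}\le C\|f\|_{\cC^6},
\]
and, uniformly in $s$, $t$ and $f$,
\[
\|H^{\rho_n}_{t,f}-H^\rho_{t,f}\|_{\cC^3}+\|\cL^{\rho_n}_sU^{\rho_n}_{s,t}f-\cL^\rho_sU^\rho_{s,t}f\|_{\cC^3}\le o(1)\,\|f\|_{\cC^6}.
\]
\end{lemma}

\begin{proof}
All spatial derivatives of $b^\rho_t$ are bounded, uniformly in $\rho$ and $t$. Since the noise is additive, the spatial derivatives of the stochastic flow solve linear ordinary differential equations, and they admit deterministic bounds. This gives the bounds on $P$ and $P\otimes P$.

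Let $\mathcal V^\rho_sf=\int\Theta f(y,\cdot)\,\mu^\rho_s(\mathrm dy)$. This operator is bounded from $\cC^1$ to every $\cC^r$. The operator $U$ is the unique solution of the Volterra equation
\[
U_{s,t}=P_{s,t}+\int_s^tP_{s,s'}\,\mathcal V_{s'}\,U_{s',t}\dd s',
\]
so it is bounded by Gronwall's lemma.

If $\rho_n\to\rho$, the usual coupling estimate \cite{Szn} shows that $\mu^{\rho_n}_t\to\mu^\rho_t$ in Wasserstein distance, uniformly in $t$. Then $b^{\rho_n}\to b^\rho$ in every $\cC^r$, and $\mathcal V^{\rho_n}\to\mathcal V^\rho$ as operators from $\cC^2$ to every $\cC^r$. The flows and their derivatives converge uniformly, which gives the convergence of $P$ and $P\otimes P$. The convergence of $U$ follows from the Volterra equation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALR} M.~Aizenman, J.~L.~Lebowitz and D.~Ruelle, \emph{Some rigorous results on the Sherrington--Kirkpatrick spin glass model}, Comm. Math. Phys. 112 (1987).

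\bibitem{BBW} S.~Bhamidi, A.~Budhiraja and R.~Wu, \emph{Weakly interacting particle systems on inhomogeneous random graphs}, Stochastic Process. Appl. 129 (2019).

\bibitem{Cha} S.~Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. 34 (2006).

\bibitem{CHI} H.-B.~Chen, F.-H.~Ho and V.~Issa, \emph{Free energy of non-convex vector spin glasses}, arXiv:2610.18744 (2026).

\bibitem{Cop} F.~Coppini, \emph{Long time dynamics for interacting oscillators on graphs}, Ann. Appl. Probab. 32 (2022).

\bibitem{CLP} F.~Coppini, E.~Lu\c{c}on and C.~Poquet, \emph{Central limit theorems for global and local empirical measures of diffusions on Erd\H{o}s--R\'enyi graphs}, Electron. J. Probab. 28 (2023); arXiv:2206.06655.

\bibitem{DGL} S.~Delattre, G.~Giacomin and E.~Lu\c{c}on, \emph{A note on dynamical models on random graphs and Fokker--Planck equations}, J. Stat. Phys. 165 (2016).

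\bibitem{DMS} A.~Dembo, A.~Montanari and S.~Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. 45 (2017).

\bibitem{FM} B.~Fernandez and S.~M\'el\'eard, \emph{A Hilbertian approach for fluctuations on the McKean--Vlasov model}, Stochastic Process. Appl. 71 (1997).

\bibitem{GT} F.~Guerra and F.~L.~Toninelli, \emph{The thermodynamic limit in mean field spin glass models}, Comm. Math. Phys. 230 (2002).

\bibitem{Ho} F.-H.~Ho, \emph{Convergence of the free energy of vector spin glasses with non-convex interactions}, arXiv:2609.39307 (2026).

\bibitem{JHW} J.~Jiao, Y.~Han and T.~Weissman, \emph{Dependence measures bounding the exploration bias for general measurements}, arXiv:1612.05845 (2016).

\bibitem{LS} E.~Lu\c{c}on and W.~Stannat, \emph{Transition from Gaussian to non-Gaussian fluctuations for mean-field diffusions in spatial interaction}, Ann. Appl. Probab. 26 (2016).

\bibitem{Mau} B.~Maurey, \emph{Construction de suites sym\'etriques}, C. R. Acad. Sci. Paris S\'er. A-B 288 (1979).

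\bibitem{OR} R.~I.~Oliveira and G.~H.~Reis, \emph{Interacting diffusions on random graphs with diverging average degrees: hydrodynamics and large deviations}, J. Stat. Phys. 176 (2019).

\bibitem{OV} F.~Otto and C.~Villani, \emph{Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality}, J. Funct. Anal. 173 (2000).

\bibitem{RZ} D.~Russo and J.~Zou, \emph{How much does your data exploration overfit? Controlling bias via information usage}, IEEE Trans. Inform. Theory 66 (2020); arXiv:1511.05219.

\bibitem{SY} M.~Shkolnikov and L.~C.~Yeung, \emph{Universal Central Limit Theorem for non-exchangeable interacting diffusions}, arXiv:2607.07598 (2026).

\bibitem{Szn} A.-S.~Sznitman, \emph{Topics in propagation of chaos}, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Tal} M.~Talagrand, \emph{The Parisi formula}, Ann. of Math. 163 (2006).

\bibitem{Ton} F.~L.~Toninelli, \emph{About the Almeida--Thouless transition line in the Sherrington--Kirkpatrick mean-field spin glass model}, Europhys. Lett. 60 (2002).

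\end{thebibliography}

\end{document}
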